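\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\def\spt{{\rm spt}\,}
\def\comp{\subset\subset}
\def\case#1#2{\par\smallskip\noindent{\underline{\it Case~#1.}}\emph{ #2}\par\noindent}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Continuity for non-local energies in any dimension]{Continuity of critical points and minimizers\\ for non-local energies in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study interaction energies in $\R^d$ whose kernel is subharmonic near the origin and more singular than the Newtonian one, with no homogeneity or scaling assumption. We show that critical points are continuous inside their support, and that under mild bounds on the kernel they need not be assumed bounded. For radial kernels, every local minimizer is bounded. If the kernel is subharmonic away from the origin, and strictly so near it, a local minimizer is continuous in the whole space if and only if the kernel is more singular than the Newtonian one.
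\end{abstract}

\maketitle

\section{Introduction}

Many models of aggregation lead to minimizing, among probability measures on $\R^d$, the energy
\[
\E(\mu)=\iint g(x-y)\,d\mu(x)\,d\mu(y)\,,
\]
where the kernel $g$ is repulsive at short range and attractive at long range. The standard example is, up to an additive constant,
\begin{equation}\label{eq:power}
g(x)=\frac{|x|^\alpha}{\alpha}-\frac{|x|^\lambda}{\lambda}\,,\qquad \alpha>0\,,\quad -d<\lambda<\alpha\,.
\end{equation}
The potential $\psi_\mu=g*\mu$ of an equilibrium is locally constant on its support, and one would like to deduce from this that $\mu$ has a regular density.

Carrillo, Delgadino and Mellet~\cite{CDM} treated kernels which are the sum of $|x|^{2s-d}$ and of a milder term. Using the theory of obstacle problems~\cite{Caf,Sil}, they proved that local minimizers are H\"older continuous if $0<s<1$, while in the Newtonian case $s=1$ they are bounded and typically jump at the boundary of the support. See also~\cite{KvM} for the line and~\cite{BX} for anisotropic Coulomb kernels. In all these works the leading term of $g$ is homogeneous or logarithmic. For more general radial kernels, subharmonic near the origin, Carazzato and Pratelli~\cite{CP} obtained $L^\infty$ bounds for minimizers with convex support, for minimizers in the radial class, and in dimension $1$. The result closest to ours is due to Carazzato, Fusco and Pratelli.

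\begin{theorem}[{\cite[Theorem A]{CFP}}]\label{thm:CFP}
Let $g:\R\to[0,+\infty]$ be even, with $g\in L^1_{loc}(\R)\cap C^1(\R\setminus\{0\})$ and $g'\in BV_{loc}((0,+\infty))$. Assume that in some interval $(0,r)$ the function $g$ is decreasing and convex and $g'$ is concave, and that $\liminf_{x\to0}|g'(x/2)|/|g'(x)|>1$. If $f\in L^\infty(\R)$ has support $[a,b]$ and $\psi_f$ is a.e.\ constant there, then $f$ is continuous in $(a,b)$.
\end{theorem}

We extend this theorem to every dimension and to a larger class of kernels, and we examine when the boundedness of $f$ is needed. For local minimizers we then go beyond the interior and prove continuity across the boundary of the support, which is the main difficulty of the paper.

\subsection{Setting}
Our assumptions on $g:\R^d\to[0,+\infty]$, $d\geq1$, are the following:
\begin{enumerate}
\item[(i)] $g$ is even and locally integrable, and $\Delta g$ is a Radon measure in $\R^d\setminus\{0\}$ which, for some $\bar r\in(0,1]$, coincides in $B_{\bar r}\setminus\{0\}$ with a function $j\geq0$;
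\item[(ii)] $\int_{B_{\bar r}}j=+\infty$.
\end{enumerate}
We set $j=0$ outside $B_{\bar r}$, and we are free to decrease $\bar r$. We call $g$ a \emph{radial kernel} if it is radial and continuous as a map into $[0,+\infty]$.

\begin{remark}\label{rem:hyp}
For a radial kernel, (ii) says that $t^{d-1}g'(t)\to-\infty$ as $t\to0^+$, that is, $g$ is more singular than the Newtonian kernel. For~\eqref{eq:power} this means $\lambda<2-d$. The kernels of Theorem~\ref{thm:CFP} satisfy (i)-(ii). For them $j=g''$ is non-increasing in $(0,\bar r)$, and $\frac x2\,j(x/2)\geq|g'(x/2)|-|g'(x)|\to+\infty$ as $x\to0^+$.
\end{remark}

\begin{mainthm}[Continuity of critical points]\label{thm:A}
Let $g$ satisfy \emph{(i)-(ii)}, and let $\mu$ be a finite signed measure with compact support. Assume that $\psi_\mu$ is a.e.\ constant in an open set $\Omega\subseteq\R^d$, or just that $\Delta\psi_\mu\in L^\infty_{loc}(\Omega)$. Then $\mu$ has a continuous density in $\Omega$ in each of the following cases:
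\begin{enumerate}
\item $\mu$ has a bounded density;
\item $\Delta g\in L^\infty_{loc}(\R^d\setminus\{0\})$, and either $j$ is radial and non-increasing, or $j(x)\leq C|x|^{\beta-d-2}$ for some $\beta>0$.
\end{enumerate}
\end{mainthm}

Case (1) contains Theorem~\ref{thm:CFP}. By case (2), the boundedness of $f$ in that theorem is superfluous as soon as $g''$ is locally bounded away from the origin. Without this proviso, a measure with constant potential on its support can be unbounded in the interior (Remark~\ref{rem:example}).

By a \emph{local minimizer} we mean a compactly supported probability measure of finite energy which minimizes $\E$ in a neighborhood of itself for the $\infty$-Wasserstein distance. Compactly supported global minimizers are of this kind.

\begin{mainthm}[Boundedness of local minimizers]\label{thm:B}
Let $g$ be a radial kernel satisfying \emph{(i)-(ii)}. Then every local minimizer has a bounded density, which is continuous in the interior of its support.
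\end{mainthm}

\begin{mainthm}[Continuity up to the boundary]\label{thm:C}
Let $g$ be a radial kernel satisfying \emph{(i)}, and let $\mu$ be a local minimizer.
\begin{enumerate}
\item Assume that $\Delta g\geq0$ in $\R^d\setminus\{0\}$ and $j>0$ a.e.\ in $B_{\bar r}$. Then $\mu$ has a density which is continuous in $\R^d$ if and only if \emph{(ii)} holds.
\item Assume that $j(x)\geq c|x|^{-d}$ in $B_{\bar r}$ for some $c>0$ and, if $d=1$, that $j$ is non-increasing in $(0,\bar r)$. Then $\mu$ has a density which is continuous in $\R^d$.
\end{enumerate}
\end{mainthm}

No symmetry of $\mu$ and no property of its support are assumed. Part (1) is an exact criterion for the globally subharmonic kernels of the type considered in~\cite{CP}. Part (2) puts no sign condition on $\Delta g$ far from the origin, and by Remark~\ref{rem:hyp} it covers all the kernels of Theorem~\ref{thm:CFP} with $g(0)=\lim_{x\to0}g(x)$. We do not know whether (i)-(ii) alone imply continuity up to the boundary; in the proof of continuity, the additional assumptions are used only in Lemma~\ref{lem:nondeg}. At the boundary we obtain only continuity, and not the H\"older bound that~\cite{CDM} gives for Riesz kernels.

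Our starting point is that $-\Delta\psi_\mu$ is, up to a lower order term, a L\'evy operator applied to $\mu$. From this point of view Theorem~\ref{thm:A} is close to known facts in probability. Case (1) reflects the smoothing property of L\'evy processes with absolutely continuous laws~\cite{Haw}, and for non-increasing $j$ case (2) is a variant of the supremum estimate of Grzywny and Kwa\'snicki~\cite[Theorem~1.5]{GK}. We give short direct proofs. For Theorem~\ref{thm:C} we use Pruitt's function~\cite{Pru}, the idea of measuring scales by the kernel itself as in~\cite{KM}, and Caffarelli's non-degeneracy argument~\cite{Caf}.

\subsection*{Structure of the paper}
Section~\ref{sec:prel} fixes the notation and recalls some known facts. In Section~\ref{sec:tools} we compute the Laplacian of the potential, and we prove a maximum principle and some estimates on averaging kernels. Sections~\ref{sec:A} and~\ref{sec:B} contain the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:C}: if the density did not vanish at a boundary point, it would be almost constant in an averaged sense at suitable scales, and this would force the potential to be flatter than the equation allows.

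\subsection{Preliminary results}\label{sec:prel}
If $g$ is non-negative, lower semicontinuous and locally integrable, and $\mu$ is a local minimizer, there is $\bar\delta\in(0,1]$ such that
\begin{equation}\label{eq:EL}
\psi_\mu(x_0)\leq\psi_\mu(x)\qquad\text{for every $x_0\in\spt\mu$ and a.e.\ $x\in B_{\bar\delta}(x_0)$}\,;
\end{equation}
see~\cite[Proposition~1]{BCLR} and~\cite[Section~2]{CDM}. This is the only consequence of minimality that we use. When $\psi_\mu$ is continuous, \eqref{eq:EL} holds for every $x\in B_{\bar\delta}(x_0)$, and so $\psi_\mu$ is locally constant on $\spt\mu$.

We write $\eta_\delta$ for a standard radial mollifier, $\sigma_t$ for the uniform probability measure on $\partial B_t$, and $\chi_t=\mathbf 1_{B_t}/|B_t|$. Let $\Gamma$ be the radial fundamental solution of $-\Delta$, and let
\[
\phi_t=(\Gamma-\Gamma(t))^+=\Gamma-\Gamma*\sigma_t
\]
be the Green function of $B_t$ with pole at the origin. Then
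\begin{equation}\label{eq:phi}
\sigma_t*u-u=\phi_t*\Delta u\,,\qquad \norm{\phi_t}_1=\frac{t^2}{2d}\,,\qquad \phi_{2t}\geq ct^2\chi_t\,.
\end{equation}
We will need the Evans--Vasilesco theorem~\cite[Chapter~I]{Lan}: if a positive measure $\mu$ is concentrated on a compact set, and the restriction of $\Gamma*\mu$ to this set is finite and continuous, then $\Gamma*\mu$ is continuous in $\R^d$. The letters $C,c$ denote positive constants which may change from line to line.

\section{Laplacian of the potential and averaging kernels}\label{sec:tools}

For a bounded smooth function $u$ we set
\[
Lu(x)=\frac12\int\big(2u(x)-u(x+y)-u(x-y)\big)j(y)\,dy\,,
\]
and we extend $L$ to distributions by duality. We also write $j_t=j\mathbf 1_{\{|y|>t\}}$ and $N(t)=\int j_t$. Thus (ii) means that $N(t)\to+\infty$ as $t\to0$.

\begin{lemma}\label{lem:structure}
Let $g$ satisfy \emph{(i)}. Then $\int|y|^2j(y)\,dy<+\infty$, and there is $c_g\in\R$ such that, for every finite signed measure $\mu$ with compact support,
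\begin{equation}\label{eq:structure}
-\Delta\psi_\mu=L\mu+m*\mu\,,\qquad\text{where }\ m=c_g\delta_0-\Delta g\llcorner(\R^d\setminus B_{\bar r})\,.
\end{equation}
If \emph{(ii)} holds and $\bar r$ is small enough, then $c_g\geq0$.
\end{lemma}
\begin{proof}
Fix a radial $\zeta\in C_c^\infty(B_1)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near the origin. Let $\varphi\in C^\infty_c(\R^d)$ be even with $\varphi(0)=0$. Since $\nabla\varphi(0)=0$, the functions $\varphi_\eps=(1-\zeta(\cdot/\eps))\varphi$ have equibounded Laplacians, so
\[
\int\varphi_\eps\,d(\Delta g)=\int g\,\Delta\varphi_\eps\longrightarrow\int g\,\Delta\varphi\,.
\]
Choosing $\varphi=|y|^2\zeta(y/\bar r)$, Fatou's lemma gives $\int|y|^2j<+\infty$. By dominated convergence, the even distribution
\[
\varphi\mapsto-\int g\,\Delta\varphi-L\varphi(0)+\int_{\R^d\setminus B_{\bar r}}\varphi\,d(\Delta g)
\]
then vanishes whenever $\varphi(0)=0$. It is therefore a multiple of $\delta_0$, which gives~\eqref{eq:structure}. Replacing $\bar r$ by $t<\bar r$ increases $c_g$ by $N(t)$, whence the last claim.
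\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
Let $k$ be an even integrable function with $0\leq k\leq j$ and $k=j$ outside $B_\tau$. Set $\lambda=\int k$ and $\theta=\int|y|^2(j-k)$. Then, for every bounded smooth $u$ and every $x\in\R^d$,
\[
\lambda u(x)\leq\sup_{B_\tau(x)}(Lu+k*u)+\frac{2\theta}{\tau^2}\sup_{B_{2\tau}(x)}|u|\,.
\]
\end{lemma}
\begin{proof}
Let $L'$ be the operator associated with $j-k$, so that $Lu=L'u+\lambda u-k*u$, and let $S=\sup_{B_{2\tau}(x)}|u|$. The function $v=u-2S\tau^{-2}|\cdot-x|^2$ attains its maximum over $\overline B_{2\tau}(x)$ at some $z\in\overline B_\tau(x)$, and $u(z)\geq u(x)$. Since $j-k$ vanishes outside $B_\tau$ we have $L'v(z)\geq0$, that is, $L'u(z)\geq-2S\theta\tau^{-2}$. It remains to write $\lambda u(z)=Lu(z)+k*u(z)-L'u(z)$.
\end{proof}

\subsection{Averages in the radial case}
In this subsection (i)-(ii) hold and $j$ is radial. We write $j=\int\sigma_\rho\,d\nu(\rho)$, where $d\nu=|\partial B_\rho|j(\rho)\,d\rho$, and we define
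\[
h(t)=\int\min\Big\{1,\frac{\rho^2}{t^2}\Big\}\,d\nu(\rho)\,,\qquad \kappa(t)=t^2h(t)=\int_0^t2\tau N(\tau)\,d\tau\,,\qquad G_t=\int\phi_{\rho\wedge t}\,d\nu(\rho)\,.
\]
The function $h$ is a decreasing bijection of $(0,+\infty)$ and $\kappa$ is non-decreasing, so $h(t)\leq4h(2t)$ and $\kappa(2t)\leq4\kappa(t)$. The kernel $G_t$ is radially non-increasing, vanishes outside $B_t$, and has integral $\kappa(t)/2d$. By~\eqref{eq:phi}, the kernel $G=G_{\bar r}$ satisfies $-\Delta(G*u)=Lu$.

\begin{lemma}\label{lem:spheres}
Let $d\geq2$ and $0<\ell\leq t\leq\rho$. Then, with $C=C(d)$,
\[
\chi_\ell*\sigma_\rho\leq C\,\frac t\ell\,\chi_t*\sigma_\rho\,,\qquad
\phi_t*\sigma_\rho\leq Ct^2\chi_t*\sigma_\rho\,,\qquad
\chi_t*\sigma_\rho\leq C\sigma_t*\sigma_\rho\,.
\]
\end{lemma}
\begin{proof}
Fix $y\neq0$ and set $F(\tau)=\sigma_\rho(B_\tau(y))$. The densities at $y$ of $\chi_t*\sigma_\rho$, $\phi_t*\sigma_\rho$ and $\sigma_t*\sigma_\rho$ are respectively
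\[
\frac{F(t)}{|B_t|}\,,\qquad\int_0^t\frac{F(\tau)}{|\partial B_\tau|}\,d\tau\,,\qquad\frac{F'(t)}{|\partial B_t|}\,.
\]
If $z\in\partial B_\rho$ makes an angle $\vartheta$ with $y$ and $X=\sin^2(\vartheta/2)$, then $|y-z|^2=(|y|-\rho)^2+4\rho|y|X$. Under $\sigma_\rho$, the variable $X$ has density $c_d(X(1-X))^{(d-3)/2}$. For $\tau\leq\rho$ let
\[
X_\tau=\frac{\big(\tau^2-(|y|-\rho)^2\big)^+}{4\rho|y|}\leq\frac12\,.
\]
Up to dimensional constants, $F(\tau)$ is then comparable with $X_\tau^{(d-1)/2}$ and, if $X_\tau>0$, $F'(\tau)$ is comparable with $X_\tau^{(d-3)/2}\tau/(\rho|y|)$. Since $X_\tau\leq(\tau/t)^2X_t$ for $\tau\leq t$, we get $F(\tau)\leq C(\tau/t)^{d-1}F(t)$, which gives the first two inequalities. Since $X_t\leq t^2/(4\rho|y|)$, we get $F(t)\leq CtF'(t)$, which is the third one.
\end{proof}

For $s>0$, let $p_s$ be the radial probability measure whose Fourier transform is $e^{-s\Psi}$, where $\Psi(\xi)=\int(1-\cos\xi\cdot y)j(y)\,dy$. It exists by the L\'evy--Khintchine theorem~\cite[Theorem~8.1]{Sato}. Given a radial integrable $k$ with $0\leq k\leq j$ and $\lambda=\int k$, let $p_s'$ be defined in the same way from $j-k$. Taking Fourier transforms, one checks that
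\begin{equation}\label{eq:semigroup}
p_s=e^{-\lambda s}\sum_{i\geq0}\frac{s^i}{i!}\,k^{*i}*p_s'\,,\qquad u-p_s*u=\int_0^sp_t*Lu\,dt\quad\text{for }u\in C_c^\infty(\R^d)\,.
\end{equation}
The singular part of $p_s$ thus has mass at most $e^{-\lambda s}$. Since $\lambda$ can be arbitrarily large, $p_s\in L^1(\R^d)$.

\begin{lemma}\label{lem:ps}
With the above notation (where $k=0$ is allowed), the following hold.
\begin{enumerate}
\item $p_s'(\{|y|\geq R\})\leq C(d)\,s\,h(R)$.
\item If $d\geq2$, $k\leq j/2$ and $s\,h(R)$ exceeds a dimensional constant, then $p_s'(B_R)\leq1/3$.
\item If $j$ is radially non-increasing, then so is $p_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply the second identity in~\eqref{eq:semigroup}, for the kernel $j-k$, to $u=\zeta(\cdot/R)$ at the origin, with $\zeta$ as in Lemma~\ref{lem:structure}. The corresponding operator applied to $u$ is bounded by $Ch(R)$.

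If $d\geq2$, then $1-\widehat{\sigma_1}(\xi)\geq c\min\{1,|\xi|^2\}$, so $\Psi(\xi/R)\geq c\min\{1,|\xi|^2\}h(R)$. Hence
\[
p_s'(B_R)\leq e\int e^{-|y|^2/R^2}dp_s'(y)\leq C\int e^{-|\xi|^2/4}\,e^{-cs\,h(R)\min\{1,|\xi|^2\}}\,d\xi\,,
\]
and (2) follows by dominated convergence.

Finally, $p_s$ is the weak limit of $e^{-s\int k}\sum_i s^ik^{*i}/i!$ for $k=\min\{j,n\}$ and $n\to\infty$. Convolutions of radially non-increasing functions are radially non-increasing, and this gives (3).
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Throughout this section $u=\mu*\eta_\delta$, and the constants do not depend on the small parameter $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\case{I}{If $\mu$ has a bounded density.}
By~\eqref{eq:structure}, $Lu$ is locally bounded in $\Omega$, uniformly in $\delta$. Fix $\Omega'\comp\Omega$, and $\tau>0$ smaller than a fourth of its distance from $\partial\Omega$. For $|z|,\eps<\tau$, apply Lemma~\ref{lem:max} with $k=j_\eps$ to the functions $\pm(u(\cdot+z)-u)$. We get
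\begin{equation}\label{eq:modulus}
|u(x+z)-u(x)|\leq C\,\frac{1+\norm{j_\eps(\cdot+z)-j_\eps}_1}{N(\eps)}\qquad\forall\,x\in\Omega'\,,
\end{equation}
with $C$ independent of $\eps$ and $z$. The right-hand side is as small as we wish if we first choose $\eps$ and then $z$ small. So the functions $u$ are equicontinuous in $\Omega'$, and we conclude by letting $\delta\to0$.

\case{II}{If $g$ is as in \emph{(2)}.}
It is enough to show that $\mu$ has a bounded density in a ball $B$ around any given $x_0\in\Omega$. Indeed, the potential of $\mu\llcorner(\R^d\setminus B)$ has locally bounded Laplacian in $B$, so Case~I then applies to $\mu\llcorner B$.

Assume that $c_g\geq0$, and let $\varrho<\bar r$ be small, with $B_{4\varrho}(x_0)\comp\Omega$. Since $m-c_g\delta_0$ is a locally bounded function,
\begin{equation}\label{eq:Lu}
|Lu+c_gu|\leq C\quad\text{in }B_{3\varrho}(x_0)\,,\qquad\norm u_1\leq C\,.
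\end{equation}
For an exponent $p$ chosen below, let $\bar x\in B_\varrho(x_0)$ maximize $(\varrho-|x-x_0|)^p|u(x)|$, and set $4\tau=\varrho-|\bar x-x_0|$. Then $|u|\leq2^p|u(\bar x)|$ in $B_{2\tau}(\bar x)$, and Lemma~\ref{lem:max} applied to $\pm u$ gives
\[
\lambda|u(\bar x)|\leq C+\sup_{B_\varrho(x_0)}k*|u|+2^p\big(c_g+2\theta\tau^{-2}\big)|u(\bar x)|\,.
\]
Suppose that we can choose $k$ so that
\begin{equation}\label{eq:goodk}
\lambda\geq1+2^p\big(c_g+2\theta\tau^{-2}\big)\,,\qquad k*|u|\leq C\tau^{-p}\quad\text{in }B_\varrho(x_0)\,.
\end{equation}
Then $\tau^p|u(\bar x)|\leq C$, so $|u|\leq C$ in $B_{\varrho/2}(x_0)$, and we are done. Notice that any admissible $k$ has $\lambda\geq N(\varrho)$, which is large when $\varrho$ is small.

If $j\leq C|x|^{\beta-d-2}$, where we may assume $\beta\leq2$, take $k=j_\eps$ with $\eps=\tau^{2/\beta}$. Then $\theta\tau^{-2}$ is bounded by a constant depending only on $g$, and $k\leq C\eps^{-d-2}$. So~\eqref{eq:goodk} holds with $p=2(d+2)/\beta$.

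If $j$ is radial and non-increasing, take $p=d+2$, $\eps=\gamma\tau$ and
\[
k(y)=j_\eps(y)+\eps^{-2}|y|^2j(4y)\mathbf 1_{B_\eps}(y)\,.
\]
Then $\theta\leq\int_{B_\eps}|y|^2j\leq4^{d+2}\eps^2\lambda$, so the first condition in~\eqref{eq:goodk} holds if $\gamma$ is a small dimensional constant. By monotonicity, $j(y)\leq C|y|^{-d-2}$ and
\[
G(y)\geq\int_{2|y|}^{4|y|}\phi_\rho(y)\,d\nu(\rho)\geq c|y|^2j(4y)\,.
\]
Hence $k\leq C\tau^{-d-2}(1+G)$, and it remains to bound $G*|u|$. For smooth convex $\Theta$ one has $L\Theta(u)\leq\Theta'(u)Lu$. Letting $\Theta$ tend to the absolute value, \eqref{eq:Lu} and $c_g\geq0$ give $\Delta(G*|u|)=-L|u|\geq-C$ in $B_{3\varrho}(x_0)$. Since $G*|u|$ is bounded in $L^1$, the mean value inequality yields $G*|u|\leq C$ in $B_\varrho(x_0)$.
\end{proof}

\begin{remark}
In the setting of Theorem~\ref{thm:CFP} one has $N(\eps)\geq c\,\eps^{-\gamma}$ for some $\gamma>0$ and all small $\eps$. Moreover $\norm{j_\eps(\cdot+z)-j_\eps}_1\leq4j(\eps)|z|\leq C\eps^{-3}|z|$. Choosing $\eps=|z|^{1/3}$ in~\eqref{eq:modulus}, we see that $f$ is in fact locally H\"older continuous.
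\end{remark}

\begin{remark}\label{rem:example}
The local boundedness of $\Delta g$ cannot be dropped in case (2). Let $d=1$, and let $g_1\in C^1([0,+\infty))$ be non-increasing, with $g_1''(t)=|t-1/2|^{-3/4}\mathbf 1_{(1/4,3/4)}(t)$. There is a kernel as in Theorem~\ref{thm:CFP} which equals $g_1(|x|)-|x|^{3/4}$, up to a constant, in $[-2,2]$. Let $\mu$ minimize $\E$ among the probability measures on $[0,1]$. The continuous function $\psi_\mu$ attains its minimum over $[0,1]$ at every point of $\spt\mu$. Since $g$ is strictly convex and strictly decreasing in $(0,2)$, it follows that $\spt\mu=[0,1]$, and $\psi_\mu$ is constant there. For small $t>0$, the equality $\psi_\mu(0)=\psi_\mu(t)$ gives
\[
Ct^{3/4}\mu([0,t])\geq\int_{[0,t]}\big(g(y)-g(y-t)\big)\,d\mu=\int_{(t,1]}\big(g(y-t)-g(y)\big)\,d\mu\geq ct\,,
\]
so $\mu([0,t])\geq ct^{1/4}$. Let $\varphi\geq0$ be a smooth cut-off function supported in $I=[1/2-2t,1/2+2t]$, equal to $1$ in $[1/2-t,1/2+t]$, with $|\varphi'|\leq C/t$. Then $\int g*\varphi''\,d\mu=\int\psi_\mu\varphi''=0$. The function $g*\varphi''$ is non-negative in $[0,1]\setminus I$, at least $t^{1/4}$ in $[0,t]$, and at least $-Ct^{-1/4}$ in $I$. Hence $\mu(I)\geq ct^{3/4}$, and $\mu$ does not have a bounded density in any neighborhood of $1/2$.
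\end{remark}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

In this section and in the next one, $g$ is a radial kernel satisfying (i)-(ii), $\mu$ is a local minimizer, $K=\spt\mu$ and $\psi=\psi_\mu$. Let $D={\rm diam}\,K+2$. A radial harmonic function in $B_D\setminus\{0\}$ is an affine function of $\phi_D$. Therefore, up to an additive constant,
\begin{equation}\label{eq:repr}
g=\int\phi_\rho\,d(\nu+\tilde\nu)(\rho)
\end{equation}
in $B_D$, where $\tilde\nu$ is a finite signed measure on $[\bar r,D]$. We redefine $g$ by~\eqref{eq:repr} in the whole $\R^d$. Within distance $1$ from $K$ this changes $\psi$ only by a constant, so~\eqref{eq:EL} remains true. The measure $m$ in~\eqref{eq:structure} is now finite.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By (ii), $G/\phi_D\to+\infty$ at the origin if $d\geq2$, while $\phi_D$ is bounded if $d=1$. In both cases $G+\phi_D\leq Cg+C$. By~\eqref{eq:EL}, $\psi$ is bounded on $K$, hence so are $G*\mu$ and $\phi_D*\mu$.

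Fix $\delta<\bar\delta$, and set $\Phi=\Gamma-\Gamma*\eta_\delta$ and $u=\Phi*\mu$. The kernel $\Phi$ is an average of the $\phi_t$ with $t<\delta$, so $0\leq\Phi\leq\phi_D$ and $S=\sup_Ku$ is finite.

We first show that $u\leq S$ everywhere, by the classical argument for Frostman's maximum principle. Let $K'\subseteq K$ be a compact set such that $u|_{K'}$ is continuous, and let $u'=\Phi*(\mu\llcorner K')$. Since $u'$ and $u-u'$ are lower semicontinuous, $u'|_{K'}$ is continuous, so $u'$ is continuous in $\R^d$ by the Evans--Vasilesco theorem. It is compactly supported and subharmonic outside $K'$, hence $u'\leq S$. By Lusin's theorem an increasing sequence of such sets exhausts $\mu$, and the claim follows.

Next, we use the identity $\phi_\rho-\phi_\rho*\eta_\delta=\Phi-\Phi*\sigma_\rho$. It gives
\begin{equation}\label{eq:swap}
u-\sigma_\rho*u=\phi_\rho*\mu-\phi_\rho*\eta_\delta*\mu\geq-\norm{\eta_\delta}_\infty\rho^2\,.
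\end{equation}
Integrating the equality in~\eqref{eq:swap} and using~\eqref{eq:repr} and~\eqref{eq:EL}, we find
\begin{equation}\label{eq:sub}
\int\big(u(x)-\sigma_\rho*u(x)\big)\,d(\nu+\tilde\nu)(\rho)=\psi(x)-\eta_\delta*\psi(x)\leq0\qquad\forall\,x\in K\,.
\end{equation}
By (ii), we can fix $n$, independent of $\delta$, such that $k=\min\{j,n\}$ has integral $\lambda\geq\norm{\tilde\nu}+1$. Evaluate~\eqref{eq:sub} along points $x_i\in K$ with $u(x_i)\to S$, and split $j=(j-k)+k$. The contribution of $j-k$ has non-negative lower limit by Fatou's lemma, which applies thanks to~\eqref{eq:swap}. That of $k$ is $\lambda u(x_i)-k*u(x_i)$, and that of $\tilde\nu$ is at least $-\norm{\tilde\nu}S$. Thus
\[
S\leq(\lambda-\norm{\tilde\nu})S\leq\norm{k*u}_\infty\leq n\norm\Phi_1\,.
\]
As $\delta\to0$, the functions $u/\norm\Phi_1$ converge weakly to $\mu$, so $\mu$ has a density bounded by $n$. Then $\psi$ is continuous, hence locally constant on $K$, and Theorem~\ref{thm:A} gives the continuity of the density in the interior of $K$.
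\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

Let $f\in L^\infty$ be the density of $\mu$. By~\eqref{eq:structure} there is a function $b$, with $|b|\leq C_0$, such that
\begin{equation}\label{eq:main}
\Delta\psi=-Lf+b\quad\text{in }\R^d\,,\qquad\Delta\psi=j*f+b\quad\text{in }\R^d\setminus K\,.
\end{equation}
The continuous function $\psi+C_0|x|^2/2d$ is subharmonic outside $K$. It also satisfies the local mean value inequality at the points of $K$, which are local minima of $\psi$. So it is subharmonic in $\R^d$, whence $Lf\leq2C_0$. By mollification and~\eqref{eq:semigroup},
\begin{equation}\label{eq:submean}
f\leq p_s*f+2C_0s\qquad\text{a.e., for every }s>0\,.
\end{equation}
Notice that $p_s*f$ is continuous, because $p_s\in L^1$.

Fix a point of $\partial K$, which we take as the origin, and subtract a constant from $\psi$ so that $\psi(0)=0$. In $B_{\bar\delta}$ we then have $\psi\geq0$, and $\psi=0$ on $K$. Let $\omega(r)=\norm f_{L^\infty(B_r)}$. We choose a Borel representative of $f$ which vanishes outside $K$ and satisfies $0\leq f\leq\omega(r)$ everywhere in $B_r$, for every $r$. Our goal is to show that $\omega(r)\to0$, so we assume by contradiction that
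\[
M=\lim_{r\to0}\omega(r)>0\,.
\]
From now on the constants may depend on $g$, $\mu$ and $M$, but not on the index $n$ introduced below.

\subsection{Selection of a good scale}
For $n\in\mathbb Z$, define $r_n$ by $h(r_n)=2^n$, so that $2r_n\leq r_{n-2}$. Set $\omega_n=\omega(r_n)$ and
\[
\eps_n=2^{-n}+\sum_{i\geq1}2^{-i}(\omega_{n-i}-\omega_n)\,.
\]
Since $\sum_{n\geq0}(\omega_{n-i}-\omega_n)\leq i\norm f_\infty$, the series $\sum_{n\geq0}\eps_n$ converges. In particular,
\begin{equation}\label{eq:rate}
\lim_{n\to\infty}\eps_n=0\,,\qquad\liminf_{n\to\infty}n\,\eps_n=0\,.
\end{equation}

\begin{lemma}\label{lem:scale}
Let $d\geq2$. There is an integer $q$ such that, for every large $n$, we can find $R\in[16r_n,r_{n-q}]$, $\bar x\in\overline B_{r_n}$ and $\overline M\geq M$ with the following properties. The function $w=\overline M-f$ is non-negative in $B_{4R}$ and, writing $\eps=\eps_n$,
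\begin{gather}
R^2\leq C\eps\kappa(R)\,,\qquad j_R*w^-\leq C\eps h(R)\quad\text{in }B_R\,,\label{eq:scale1}\\
\sigma_R*w(\bar x)\leq C\eps\,,\qquad\int(\rho\wedge R)^2\,\sigma_\rho*\sigma_R*|w|(\bar x)\,d\nu(\rho)\leq C\eps\kappa(R)\,.\label{eq:scale2}
\end{gather}
\end{lemma}
\begin{proof}
Let $k=\frac12\min\{1,|y|^2/r_n^2\}\,j$, whose integral is $2^{n-1}$, and let $s=A_02^{-n}$. By Lemma~\ref{lem:ps} we can fix first $A_0$ and then $q$, both independent of $n$, so that
\begin{equation}\label{eq:annulus}
p_s'\big(\{16r_n\leq|y|\leq r_{n-q}\}\big)\geq\frac13\,.
\end{equation}
We set $\overline M=\omega_{n-q-4}$. For any $R\in[16r_n,r_{n-q}]$ we have $w\geq0$ in $B_{4R}$ and $2^{n-q}\leq h(R)\leq2^n$. Since $\eps\geq2^{-n}$, the first inequality in~\eqref{eq:scale1} holds.

Let now $\pi$ be an even measure with total mass at most $C$ and $\pi(\{|y|\geq r_{n-i}\})\leq C2^{-i}$ for all $i\geq0$. If $|x|\leq r_{n-q}$ and $|y|<r_{n-i}$, then $|x-y|<r_{n-i-q-2}$. Since $w^-\leq(f-\omega_n)^+$, we get
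\begin{equation}\label{eq:tail}
\pi*w^-(x)\leq C\sum_{i\geq0}2^{-i}(\omega_{n-i-q-2}-\omega_n)\leq C\eps\,.
\end{equation}
This applies to $\pi=2^{-n}j_R$, which completes~\eqref{eq:scale1}. By Lemma~\ref{lem:ps} it also applies to $\pi=p_s$.

By~\eqref{eq:submean} there is $\bar x\in\overline B_{r_n}$ with $\omega_n\leq p_s*f(\bar x)+2C_0s$. Thus $p_s*w(\bar x)\leq\overline M-\omega_n+2C_0s\leq C\eps$, and~\eqref{eq:tail} gives $p_s*|w|(\bar x)\leq C\eps$. By~\eqref{eq:semigroup} we have $p_s\geq c\,p_s'*(\delta_0+2^{-n}k)$, and the radial measure $p_s'$ is an average of the $\sigma_R$. In view of~\eqref{eq:annulus}, there is then $R\in[16r_n,r_{n-q}]$ such that
\[
\sigma_R*|w|(\bar x)+2^{-n}k*\sigma_R*|w|(\bar x)\leq C\eps\,.
\]
Since $(\rho\wedge R)^2\leq R^2\min\{1,\rho^2/r_n^2\}$, this gives~\eqref{eq:scale2}.
\end{proof}

The estimates~\eqref{eq:scale2} concern the single point $\bar x$. The sign of $\psi$ allows us to spread them to a whole ball.

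\begin{lemma}\label{lem:uniform}
In the setting of Lemma~\ref{lem:scale}, for every $x\in B_{R/4}$ and $0<t\leq R/2$ we have
\begin{equation}\label{eq:uniform}
\psi(x)+G_t*w(x)+\phi_t*j_t*w^+(x)\leq C\eps\kappa(R)\,,
\end{equation}
and the three terms on the left are non-negative.
\end{lemma}
\begin{proof}
The signs are clear. For $t>0$, let $V_t=\psi+\int_0^t\phi_\rho*w\,d\nu(\rho)$. This function is continuous, and by~\eqref{eq:main} it satisfies $\Delta V_t=N(t)w-j_t*w+b$. Given a ball $B$, denote by $\mathcal G_B$ its Green function and by $\mathcal H_B$ the harmonic extension from $\partial B$. For $x\in B$ we have
\begin{equation}\label{eq:green}
V_t(x)+N(t)\int_B\mathcal G_B(x,z)w(z)\,dz=\mathcal H_BV_t(x)+\int_B\mathcal G_B(x,z)\,(j_t*w-b)(z)\,dz\,.
\end{equation}
For $B=B_t(x)$ this reads
\begin{equation}\label{eq:centered}
\psi(x)+G_t*w(x)=\sigma_t*V_t(x)+\phi_t*(j_t*w-b)(x)\,.
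\end{equation}

These identities hold for any value of the constant $\overline M$. Using~\eqref{eq:centered} with $\norm f_\infty$ in place of $\overline M$, and with $x=0$ and $t=4R$, we get $\sigma_{4R}*\psi(0)\leq C\kappa(R)$. Since $\psi+C_0|x|^2/2d$ is non-negative and subharmonic in $B_{\bar\delta}$, it follows that $\psi\leq C\kappa(R)$ in $B_{2R}$. Where $\psi>0$ we have $f=0$, hence $w\geq M$. So $\psi\leq C\kappa(R)w$ in $B_{2R}$, and by~\eqref{eq:scale2}
\[
\sigma_R*\psi(\bar x)\leq C\eps\kappa(R)\,.
\]

We now apply~\eqref{eq:green} with $t=R$, $B=B_R(\bar x)$ and $x\in B_{R/4}\subseteq B_{R/2}(\bar x)$. Since $V_R\geq0$ on $\partial B$, the Poisson formula, Lemma~\ref{lem:spheres} and~\eqref{eq:scale2} give
\[
\mathcal H_BV_R(x)\leq C\sigma_R*V_R(\bar x)\leq C\sigma_R*\psi(\bar x)+C\int_0^R\rho^2\sigma_\rho*\sigma_R*|w|(\bar x)\,d\nu(\rho)\leq C\eps\kappa(R)\,.
\]
From the inclusions $B_{R/2}(x)\subseteq B\subseteq B_{2R}(x)$ we obtain
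\[
\phi_{R/2}(z-x)\leq\mathcal G_B(x,z)\leq\phi_{R/2}(z-x)+CR^{2-d}\qquad\forall\,z\in B\,.
\]
Therefore, for $\rho\geq R$, Lemma~\ref{lem:spheres} yields
\[
\begin{split}
\int_B\mathcal G_B(x,z)\,\sigma_\rho*|w|(z)\,dz&\leq CR^2\big(\chi_{R/2}*\sigma_\rho*|w|(x)+\chi_R*\sigma_\rho*|w|(\bar x)\big)\\
&\leq CR^2\chi_R*\sigma_\rho*|w|(\bar x)\leq CR^2\sigma_R*\sigma_\rho*|w|(\bar x)\,.
\end{split}
\]
Integrating in $d\nu(\rho)$ and using~\eqref{eq:scale1} and~\eqref{eq:scale2}, we see that the right-hand side of~\eqref{eq:green} is at most $C\eps\kappa(R)$. Its left-hand side is at least $\psi(x)+G_t*w(x)$ for every $t\leq R/2$, because $w\geq0$ in $B_{4R}$. This bounds the first two terms in~\eqref{eq:uniform}.

Since $V_t\geq0$ on $\partial B_t(x)$, identity~\eqref{eq:centered} now gives $\phi_t*j_t*w(x)\leq C\eps\kappa(R)$. Finally, $j_t*w^-=j_R*w^-\leq C\eps h(R)$ in $B_R$, so the same bound holds with $w^+$ in place of $w$.
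\end{proof}

\subsection{Non-degeneracy and conclusion}

\begin{lemma}\label{lem:nondeg}
Assume the additional hypotheses of part \emph{(1)} or of part \emph{(2)} of Theorem~\ref{thm:C}. Then there is $r_*>0$ such that $\psi$ is subharmonic in $B_{r_*}$, and
\begin{equation}\label{eq:nondeg}
\max_{\partial B_t}\psi\geq ct^2\qquad\forall\,0<t<r_*\,.
\end{equation}
\end{lemma}
\begin{proof}
We claim that $\Delta\psi\geq c_0>0$ in $B_{r_*}\setminus K$ for some $r_*<\bar\delta$. In case (1), near $K$ and outside it we have $\Delta\psi\geq\min\{j,1\}*f$. The latter function is continuous, and it is positive at the origin because $0\in K$.

In case (2), we first observe that
\begin{equation}\label{eq:density}
\limsup_{t\to0}\chi_t*f(0)\geq M\,.
\end{equation}
If $d\geq2$, the kernel $G_{R/2}/\norm{G_{R/2}}_1$ is an average of the $\chi_t$ with $t\leq R/2$. By~\eqref{eq:uniform} at $x=0$, the integral of $f$ against it is at least $M-C\eps_n$, and we let $n\to\infty$. If $d=1$, then $p_s$ is an average of the $\chi_t$ by Lemma~\ref{lem:ps}, and it converges to $\delta_0$ as $s\to0$. Moreover $M\leq p_s*f(0)+2C_0s$ by~\eqref{eq:submean}. So~\eqref{eq:density} holds in all dimensions. It implies that $f(y)|y|^{-d}$ is not integrable near the origin. By Fatou's lemma $j*f(x)\to+\infty$ as $x\to0$, and the claim follows from~\eqref{eq:main}.

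Since $\psi$ is minimal at the points of $K$, it is then subharmonic in $B_{r_*}$. Given $t<r_*$ and $x_1\in B_t\setminus K$, the function $\psi-c_0|x-x_1|^2/4d$ is non-negative at $x_1$, negative on $K\cap\overline B_t$, and strictly subharmonic in $B_t\setminus K$. So its maximum over $\overline B_t$ is non-negative and is attained on $\partial B_t$. Letting $x_1\to0$ we get~\eqref{eq:nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We start with the necessity of (ii) in part (1), working with the original kernel. Suppose that $j$ is integrable and that $\mu$ has a continuous density $f$. By~\eqref{eq:structure}, $\Delta\psi$ is a continuous function of the form $T*f-c'f$, where $T=\Delta g\llcorner(\R^d\setminus\{0\})\geq j$ and $c'\in\R$. It vanishes in the open set $\{f>0\}$, where $\psi$ is locally constant, and hence in its closure $K$. At a point $x_0\in\partial K$ we have $f(x_0)=0$. So $0=T*f(x_0)\geq j*f(x_0)>0$, which is absurd.

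For the other claims we may assume (ii), which is automatic in part (2). It is enough to contradict the assumption $M>0$ at an arbitrary point of $\partial K$. Indeed, the function which equals the continuous representative of $f$ in the interior of $K$, and $0$ elsewhere, is then continuous in $\R^d$. It coincides with $f$ a.e.\ by the Lebesgue differentiation theorem.

\case{I}{If $d=1$.}
By Lemma~\ref{lem:nondeg}, $\psi$ is convex near the origin, and it does not vanish identically in any neighborhood of it. So $\psi>0$, and thus $f=0$, on one side of the origin. Since $p_s$ is even, for small $r$ we have
\[
M\leq p_s*f(0)+2C_0s\leq\frac{\omega(r)}2+Cs\,h(r)+2C_0s\,.
\]
Letting $s\to0$ and then $r\to0$, we get $M\leq M/2$, a contradiction.

\case{II}{If $d\geq2$.}
Let $n$ be large, take $R$, $w$ and $\eps=\eps_n$ as in Lemma~\ref{lem:scale}, and set
\[
\ell=A\eps R\,.
\]
Here $A$ is a large constant to be chosen, on which the constants $C,c,C_1,c_1$ below do not depend. For large $n$ we have $B_{4R}\subseteq B_{r_*}$ and $2\ell<R/2$. We claim that for every $x\in B_{R/4}$, writing $a=\sup_{B_{2\ell}(x)}\psi$,
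\begin{equation}\label{eq:step}
\psi(x)\leq\max\Big\{\frac a2\,,\ a-c_1A^2\eps^2\kappa(R)\Big\}\,.
\end{equation}

Suppose first that $\kappa(2\ell)\geq\kappa(R/2)/2$, so that $\kappa(2\ell)\geq\kappa(R)/8$. In $B_{2\ell}(x)$ the function $\psi$ is subharmonic and bounded by $aw/M$. Hence, by~\eqref{eq:uniform},
\[
\psi(x)\leq\frac{2d}{\kappa(2\ell)}\,G_{2\ell}*\psi(x)\leq\frac{Ca}{\kappa(R)}\,G_{2\ell}*w(x)\leq C\eps a\leq\frac a2\,.
\]

Otherwise, $\int_{2\ell}^{R/2}2tN(t)\,dt\geq\kappa(R)/8$. So there is $t\in[2\ell,R/2]$ with $tN(t)\geq\kappa(R)/(8R)$, and in particular $N(t)\geq h(R)/4$. By Lemma~\ref{lem:spheres} and~\eqref{eq:phi}, for $\rho\geq t$ we have
\[
\chi_\ell*\sigma_\rho\leq C\,\frac t\ell\,\chi_{t/2}*\sigma_\rho\leq\frac C{t\ell}\,\phi_t*\sigma_\rho\,.
\]
Then~\eqref{eq:uniform} gives, if $A$ is large enough,
\begin{equation}\label{eq:shell}
\chi_\ell*j_t*w^+(x)\leq\frac{C\eps\kappa(R)}{t\ell}\leq\frac CA\,N(t)\leq\frac{MN(t)}8\,.
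\end{equation}
If $K$ covers at least half of $B_\ell(x)$, then $\psi(x)\leq\chi_\ell*\psi(x)\leq a/2$. If not, we use that $\Delta\psi$ is a non-negative measure in $B_{r_*}$ and that, outside $K$,
\[
\Delta\psi\geq j_t*f-C_0\geq MN(t)-C_0-j_t*w^+\,.
\]
For large $n$ we have $C_0\leq MN(t)/4$, so~\eqref{eq:shell} yields $\chi_\ell*\Delta\psi(x)\geq MN(t)/4$. By~\eqref{eq:phi},
\[
a-\psi(x)\geq\sigma_{2\ell}*\psi(x)-\psi(x)=\phi_{2\ell}*\Delta\psi(x)\geq c\,\ell^2N(t)\geq c_1A^2\eps^2\kappa(R)\,.
\]
This proves~\eqref{eq:step}.

We now iterate. For $0\leq i\leq\lfloor1/(16A\eps)\rfloor$, let $a_i$ be the supremum of $\psi$ over the ball $B_{R/4-2i\ell}$, which contains $B_{R/8}$. By~\eqref{eq:uniform}, $a_0\leq C_1\eps\kappa(R)$. By~\eqref{eq:step}, at each step $a_i$ is either halved or reduced by $c_1A^2\eps^2\kappa(R)$. The second alternative can occur at most $C_1/(c_1A^2\eps)$ times, and we fix $A$ so large that this number is at most $1/(64A\eps)$. For large $n$ there are then at least $1/(32A\eps)$ halvings. Recalling~\eqref{eq:nondeg} and $\kappa(R)\leq2^nR^2$, we obtain
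\[
cR^2\leq\sup_{B_{R/8}}\psi\leq C_1\eps_n\,2^{\,n-1/(32A\eps_n)}R^2
\]
for every large $n$. By~\eqref{eq:rate}, the exponent tends to $-\infty$ along a subsequence. This contradiction completes the proof.
\end{proof}

\end{document}
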